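\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\lab}{\langle}
\newcommand{\rab}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\SL}{\operatorname{\textsl{SL}}}
\newcommand{\tw}{{\rm tw}}
\newcommand{\dd}{{\rm d}}
\newcommand{\mS}{{\sf S}}
\newcommand{\mT}{{\sf T}}
\newcommand{\kr}[1]{\left(\tfrac{12}{#1}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Umbral Moonshine for $E_8^3$\\ and the Walls of a Cone}}
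\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duncan and Harvey showed that the graded traces of $S_3$ on certain twisted modules for a cone vertex algebra are the mock modular forms of umbral moonshine for the root system $E_8^3$, and that these forms are determined by their shadows, multiplier systems and polar parts. We give a short proof which treats the three conjugacy classes together. It rests on Gaussian integrals, Poisson summation and the maximum principle. Neither identities for Ramanujan's mock theta functions nor the Serre--Stark theorem are needed.
\end{abstract}

\section{Introduction}

Zwegers discovered \cite{Z1} that the theta series of a cone in an indefinite lattice can be made modular by smoothing the boundary of the cone. Such series entered umbral moonshine \cite{MUM} through the work \cite{DH} of Duncan and Harvey. For the Niemeier root system $X=E_8^3$ they attached a super vertex operator algebra to a cone of rank three, let the umbral group $G^X\simeq S_3$ act on its canonically-twisted modules, and identified the graded traces $T^X_g$ with the predicted mock modular forms. Cheng and Sgroi \cite{CS} have since used cones of rank two to treat three more Niemeier root systems.

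The proof in \cite{DH} takes a different route for each conjugacy class.
\begin{enumerate}
\item The trace of the identity is converted into Ramanujan's functions $\chi_0$ and $\chi_1$ by Zwegers' triple sum identities \cite{Z2} (see also \cite{Mor}), and then into four other mock theta functions by identities of Watson \cite{W}. The transformation laws of these four are taken from \cite{Z1}, where they depend upon identities of Andrews \cite{A}.
\item The trace of a transposition is analyzed using the general theory of \cite{Z1} in signature $(1,1)$.
\item The trace of a $3$-cycle is handled with classical theta functions.
\end{enumerate}
Uniqueness is then deduced from Skoruppa's form \cite{Sk} of the Serre--Stark theorem \cite{SS}. Our purpose is to replace all of this with one direct argument.

To state the theorem, let $\kr{r}$ be $1$ for $r\equiv\pm1$, $-1$ for $r\equiv\pm5$, and $0$ for all other $r$ modulo $12$. Let $\bar\chi_g$ be the number of fixed points of $g\in S_3$. The shadow $S^X_g=(S^X_{g,r})_{r\bmod 60}$ prescribed in \cite{DH} may be written
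\begin{gather}\label{eqn:shadow}
S^X_{g,r}=\bar\chi_g\kr{r}U_r,\qquad
U_a(\tau):=\sum_{r\equiv a\bmod 5}\kr{r}\,r\,q^{r^2/120}.
\end{gather}
Let $\sigma^X$ be the multiplier system of $S^X_e$ (cf. \S\ref{sec:maass}). Let $\rho_g$ be the trivial character if the order $o(g)$ is $1$ or $2$, and the character $\rho_{3|3}\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right):=e(cd/9)$ of $\Gamma_0(3)$ if $o(g)=3$. The following is Theorem 1.1 of \cite{DH}. The definition of $T^X_g$ is recalled in \S\ref{sec:modules}, and a sign in it is corrected in Remark \ref{rmk:sign}.

\begin{thm}\label{thm:main}
Let $g\in G^X$ and $n=o(g)$. Then $2T^X_g$ is the Fourier expansion of the unique vector-valued mock modular form of weight $1/2$ for $\Gamma_0(n)$ with the following properties.
\begin{enumerate}
\item Its shadow is $S^X_g$ and its multiplier system is $\rho_g\overline{\sigma^X}$.
\item Its polar part at $\infty$ is $\mp2q^{-1/120}$ in the components $r\equiv\pm1,\pm11,\pm19,\pm29\pmod{60}$, and is zero in the others.
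\item If $n>1$ then its polar part at the remaining cusp $0$ vanishes.
\end{enumerate}
For $n=3$ the shadow is zero, so that $2T^X_g$ is a modular form.
\end{thm}

The idea is to attach a cone to every partition of $1$, $2$ or $3$. The trace of $g$ comes from the cone of its cycle shape, and the walls of a cone are the cones obtained by deleting one part. The failure of modularity is a sum over walls. A cone for a partition of $1$ has vanishing theta series, and a cone for a partition of $2$ gives exactly the eta product that cancels the denominator of the trace. So each fixed point of $g$ contributes one copy of $U_a$ to the shadow, and nothing else contributes. This explains the factor $\bar\chi_g$ in (\ref{eqn:shadow}). The multiplier system is read off from the exponents of $q$ at $\infty$ and $0$, and these exponents also force uniqueness.

The smoothing we use is not new. It is the integral of the Kudla--Millson form \cite{KM} over a simplex, which was studied by Funke and Kudla \cite{FK}, following \cite{K}, and is equivalent to the generalized error functions of \cite{ABMP,N}. (See also \cite{WR,BKZ}.) The principle that shadows come from walls is found in those works too. We prove the three properties that we need in Lemma \ref{lem:kernel}. As for uniqueness, it is also covered by a theorem of Cheng, Duncan and Harvey \cite{CDH} which uses the characters of Weil representations, and Costin, Dunne and Saraeb \cite{CDS} have given a Wronskian argument for the pair $\chi_0,\chi_1$. We use the classical norm argument behind the valence inequality.

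The paper is arranged as follows. In \S\ref{sec:va} we recall the modules of \cite{DH} and write all their traces in one formula. We fix conventions in \S\ref{sec:maass}, complete the theta series of our cones in \S\ref{sec:theta}, and prove Theorem \ref{thm:main} in \S\ref{sec:mt}.

Throughout, $e(x):=e^{2\pi ix}$, $q:=e(\tau)$ and $y:=\Im(\tau)$. We write $\eta$ for the Dedekind eta function, $\one$ for $(1,\dots,1)$, and $\psi(r):=(-1)^{(r-1)/2}$ for odd $r$.

\section{Vertex Algebra Traces}\label{sec:va}

Theorem \ref{thm:main} involves the twisted modules of \cite{DH} only as graded spaces with operators. We describe them in these terms in \S\ref{sec:modules}, and compute the traces in \S\ref{sec:cones}.

\subsection{Twisted Modules}\label{sec:modules}

Give $\RR^3$ the bilinear form with $\lab\varepsilon_i,\varepsilon_j\rab=2-\delta_{i,j}$ on the standard basis. For $a$ an odd integer, the module $V^\pm_{\tw,a}$ is the tensor product of three graded spaces.
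\begin{enumerate}
\item An exterior algebra with one generator in each positive degree. The operator $p(0)$ acts on its $j$-th exterior power as $\pm(-1)^j$, and $G^X$ acts trivially.
\item A symmetric algebra generated by one copy of the permutation module $\CC^3$ in each positive degree.
\item The span of symbols $v_k$, for those $k\in\ZZ^3$ such that the coordinates of $x=k+\frac a{10}\one$ all have the same sign. The degree of $v_k$ is $\lab x,x\rab/2$. The canonical involution $g_{\rho/2}$ multiplies $v_k$ by $(-1)^{k_1+k_2+k_3}$, and the generators $\hat\sigma$ and $\hat\tau$ of $G^X$ act by
\begin{gather*}
\hat\sigma v_k=(-1)^{(k_1+k_2)k_3}v_{(k_3,k_1,k_2)},\qquad
\hat\tau v_k=\sgn(x_1)(-1)^{k_1k_2}v_{(k_2,k_1,k_3)}.
\end{gather*}
\end{enumerate}
The operator $L(0)-c/24$ is the total degree minus $1/12$. Let $T^\pm_{g,a}$ be the trace of $g\,g_{\rho/2}\,p(0)\,q^{L(0)-c/24}$ on $V^\pm_{\tw,a}$, and set
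\begin{gather}\label{eqn:TX}
T^X_{g,r}:=\begin{cases}
T^\mp_{g,1}&\text{for $r\equiv\pm1,\pm11,\pm19,\pm29\pmod{60}$,}\\
T^\mp_{g,13}&\text{for $r\equiv\pm7,\pm13,\pm17,\pm23\pmod{60}$,}\\
0&\text{otherwise.}
\end{cases}
\end{gather}

\subsection{Cones and Cycle Shapes}\label{sec:cones}

Let $\lambda=(n_1,\dots,n_d)$ be a partition of $N\in\{1,2,3\}$. Set $M:=2N-1$ and $\eta_\lambda(\tau):=\prod_j\eta(n_j\tau)$, and give $\RR^d$ the form
\begin{gather}\label{eqn:form}
\lab x,x\rab:=2\Big(\sum_jn_jx_j\Big)^2-\sum_jn_jx_j^2 .
\end{gather}
It has signature $(1,d-1)$. Its Gram matrix has positive entries and determinant $\pm M\prod_j n_j$. Let $\sg(x)$ be $1$ if all the $x_j$ are positive, $(-1)^{d-1}$ if they are all negative, and $0$ otherwise. For odd $a$ define
\begin{gather}\label{eqn:Theta}
\Theta_{\lambda,a}(\tau):=\psi(a)^d\sum_{k\in\ZZ^d}(-1)^{k_1+\dots+k_d}\sg(x)\,q^{\lab x,x\rab/2},\qquad x=k+\frac a{2M}\one .
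\end{gather}
No $x_j$ is zero here, and the series converges because $\lab x,x\rab\geq\sum x_j^2$ when $\sg(x)\neq0$.

The sign $\psi(a)^d(-1)^{k_1+\dots+k_d}$ equals $\prod_j\psi(2Mx_j)$. Hence $\Theta_{\lambda,a}$ depends only on $a$ modulo $2M$, and the substitution $x\mapsto-x$ gives $\Theta_{\lambda,-a}=-\Theta_{\lambda,a}$. Using odd representatives, we regard $\Theta_{\lambda,a}$ as an \emph{odd function of $a\in\ZZ/M\ZZ$}. We also have
\begin{gather}\label{eqn:exponent}
\frac{\lab x,x\rab}2=\Big(\sum_jn_jk_j\Big)^2+\sum_jn_j\frac{k_j(a-k_j)}2+\frac{Na^2}{8M}\equiv\frac{Na^2}{8M}\pmod 1.
\end{gather}
For odd $a$ with $0<a<M$, the smallest exponent in (\ref{eqn:Theta}) occurs only at $k=0$, by positivity of the Gram matrix. For these $a$, therefore,
\begin{gather}\label{eqn:leading}
\Theta_{\lambda,a}\in\psi(a)^d\,q^{Na^2/8M}(1+q\ZZ[[q]]).
\end{gather}

\begin{lem}\label{lem:trace}
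If $g\in G^X$ has cycle shape $\lambda$ then
\begin{gather}\label{eqn:trace}
T^\pm_{g,a}=\pm\psi(a)^d\frac{\eta}{\eta_\lambda}\Theta_{\lambda,a},\qquad
T^X_{g,r}=-\kr{r}\frac{\eta}{\eta_\lambda}\Theta_{\lambda,r}.
\end{gather}
\end{lem}

\begin{proof}
We may assume that $g$ is $e$, $\hat\tau$ or $\hat\sigma$. The first two tensor factors, together with $q^{-1/12}$, contribute $\pm\eta/\eta_\lambda$. In the third factor only those $k$ that are constant on the cycles of $g$ contribute. If we keep one coordinate for each cycle then the form on these vectors is (\ref{eqn:form}). The operator $g\,g_{\rho/2}$ multiplies $v_{(k,l,m)}$, $v_{(k,k,m)}$ or $v_{(k,k,k)}$ by $(-1)^{k+l+m}$, $\sgn(x_1)(-1)^{k+m}$ or $(-1)^k$ in the respective cases. These are the signs inside the sum (\ref{eqn:Theta}), which proves the first formula.

If $\phi$ is an odd function on $\ZZ/5\ZZ$ then $\kr{r}\phi(r)$ equals $\pm\phi(1)$, $\pm\phi(13)$ and $0$ in the three cases of (\ref{eqn:TX}). Since $\psi(1)=\psi(13)=1$, the second formula follows.
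\end{proof}

\begin{rmk}\label{rmk:sign}
The arXiv version of \cite{DH} has $T^\mp_{g,7}$ where (\ref{eqn:TX}) has $T^\mp_{g,13}$. By Lemma \ref{lem:trace} we have $T^\pm_{g,13}=\sgn(g)T^\pm_{g,7}$, so this affects only a sign for the transpositions. The series that are actually used in the proof in \cite{DH}, and tabulated there, are $-T^\mp_{e,3}$, $T^\mp_{\hat\tau,3}$ and $-T^\mp_{\hat\sigma,3}$, and these are exactly the $T^\mp_{g,13}$. The correction is necessary: with the label $7$, Proposition \ref{prop:shadow} shows that these components of $2T^X_{\hat\tau}$ would have shadow $-S^X_{\hat\tau,r}$.
\end{rmk}

\section{Mock Theta Functions}\label{sec:mock}

We now establish the modular properties of (\ref{eqn:trace}). The facts about modular forms that we take for granted are the transformation laws of $\eta$ and of unary theta functions, and Euler's pentagonal number theorem.

\subsection{Harmonic Maass Forms}\label{sec:maass}

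Set $\theta_r(\tau,z):=\sum_{k\equiv r\bmod 60}q^{k^2/120}e(kz)$. The Jacobi action of weight $1$ and index $30$ on the sums $\sum_rh_r(\tau)\theta_r(\tau,z)$ induces a right action $h\mapsto h|\gamma$ of $\SL_2(\ZZ)$ on functions $h:\HH\to\CC^{60}$ (cf. \S5 of \cite{EZ}). For $\mT=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\mS=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ it is given by
\begin{gather}\label{eqn:slash}
(h|\mT)_r(\tau)=e\Big(\frac{r^2}{120}\Big)h_r(\tau+1),\qquad
(h|\mS)_r(\tau)=\frac{e(-\frac18)}{\sqrt{60\tau}}\sum_{s\bmod60}e\Big(-\frac{rs}{60}\Big)h_s\Big(-\frac1\tau\Big),
\end{gather}
and $(h|{-I})_r=-h_{-r}$. In general $(h|\gamma)(\tau)=\overline{\sigma^X(\gamma)}\,(c\tau+d)^{-1/2}h(\gamma\tau)$ for a unitary matrix $\sigma^X(\gamma)$, where $(c,d)$ is the lower row of $\gamma$.

We normalize shadows as in \cite{DH}. For a cusp form $S$ of weight $3/2$ with real coefficients set
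\begin{gather}\label{eqn:eichler}
S^*(\tau):=\frac{e(-\frac18)}{\sqrt{60}}\int_{-\bar\tau}^{i\infty}\frac{S(z)}{\sqrt{z+\tau}}\,\dd z
=\int_y^\infty S(2iu-\tau)\frac{\dd u}{\sqrt{30u}}.
\end{gather}
A holomorphic function $H$ is a mock modular form for $\Gamma_0(n)$ with shadow $S$ and multiplier system $\rho_g\overline{\sigma^X}$ if its completion $F=H+S^*$ grows at most exponentially at the cusps and satisfies
\begin{gather}\label{eqn:modular}
\rho_g(\gamma)\,F|\gamma=F\quad\text{for all $\gamma\in\Gamma_0(n)$.}
\end{gather}
In this case $F$ is a harmonic weak Maass form of weight $1/2$. The polar part of $H$ at $\gamma\infty$ consists of the negative powers of $q$ in the holomorphic part of $F|\gamma$. It vanishes if and only if $F|\gamma$ is bounded as $y\to\infty$.

A shadow transforms with the conjugate multiplier system, so the case $g=e$ of Proposition \ref{prop:exist} will confirm that $\sigma^X$ is the multiplier system of $S^X_e$. That property, which is the definition in \cite{DH}, specifies $\sigma^X$ only on the plane spanned by the values of $S^X_e$. The $T^X_g$ take values in this plane, but we will prove uniqueness among all $\CC^{60}$-valued forms.

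For $n\leq3$ it suffices to check (\ref{eqn:modular}) on
\begin{gather}\label{eqn:gens}
-I,\qquad \mT,\qquad \gamma_n:=\mS\mT^n\mS^{-1}=\begin{pmatrix}1&0\\-n&1\end{pmatrix},
\end{gather}
since these generate $\Gamma_0(n)$. Indeed, $\mT\gamma_1\mT=\mS^{-1}$. For $n=2,3$, right multiplication by suitable powers of $\mT$ and then $\gamma_n$ reduces a lower left entry $c\neq0$ to one of size at most $n|c|/4$.

\subsection{Indefinite Theta Series}\label{sec:theta}

Fix $\lambda$ as in \S\ref{sec:cones}, and use the self-dual measure $\dd\xi=(M\prod_jn_j)^{1/2}\dd\xi_1\cdots\dd\xi_d$ on $\RR^d$. We smooth $\sg$ by setting
\begin{gather}\label{eqn:E}
E_\lambda(x):=i^{1-d}\int_{\RR^d}\sg(\xi)\,e^{-\pi\lab\xi-ix,\xi-ix\rab}\,\dd\xi,\qquad
K_\tau(x):=E_\lambda(\sqrt{2y}\,x)\,q^{\lab x,x\rab/2}.
\end{gather}
Then $E_\lambda$ has the same parity as $\sg$, and $E_\lambda=1$ when $d=1$.

Let $\Delta$ be the compact simplex of vectors $c$ with $\lab c,c\rab=1$ and all $c_j\geq0$. Given $c\in\Delta$ write $x=sc+x^\perp$ with $x^\perp$ orthogonal to $c$. Set $|x^\perp|^2:=-\lab x^\perp,x^\perp\rab$ and $\|x\|_c^2:=s^2+|x^\perp|^2$. By compactness, the Euclidean norms $\|\cdot\|_c$ are uniformly equivalent to a fixed norm $\|\cdot\|$. In polar coordinates $\xi=uc$, with $u\in\RR$, we have $\sg(\xi)\,\dd\xi=u^{d-1}\dd u\,\dd c$, where $\dd c$ is hyperbolic volume. Also $\lab\xi-ix,\xi-ix\rab=(u-is)^2+|x^\perp|^2$. Shifting the contour in $u$ we obtain
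\begin{gather}\label{eqn:polar}
E_\lambda(x)=\int_\Delta P_{d-1}(s)\,e^{-\pi|x^\perp|^2}\,\dd c,\qquad
P_k(s):=\int_\RR(s-iu)^ke^{-\pi u^2}\dd u.
\end{gather}
Here $P_k$ is a monic polynomial of degree $k$. It follows that for $t\geq y$ we have
\begin{gather}\label{eqn:bound}
\big|E_\lambda(\sqrt{2t}\,x)\,q^{\lab x,x\rab/2}\big|\leq C\,(1+\sqrt t\,\|x\|)^{d-1}\max_{c\in\Delta}e^{-\pi y\|x\|_c^2}.
\end{gather}

Suppose that $d\geq2$. On the wall $x_j=0$ the form (\ref{eqn:form}) restricts to that of the partition $\lambda^j$ obtained by deleting $n_j$. Set $M_j:=M-2n_j$ and $\kappa_j:=n_jM/M_j$. The orthogonal projection $x'$ of $x$ to this wall is given by
\begin{gather}\label{eqn:proj}
x'_l=x_l+\frac{2n_j}{M_j}x_j\quad(l\neq j),\qquad\text{and}\qquad \lab x,x\rab=\lab x',x'\rab-\kappa_jx_j^2 .
\end{gather}

\begin{lem}\label{lem:kernel}
The functions (\ref{eqn:E}) have the following properties.
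\begin{enumerate}
\item[(a)] If no coordinate of $x$ is zero then $E_\lambda(ux)\to\sg(x)$ as $u\to\infty$.
\item[(b)] If $d\geq2$ then $\partial E_\lambda/\partial x_j=\sqrt{\kappa_j}\,e^{-\pi\kappa_jx_j^2}E_{\lambda^j}(x')$.
\item[(c)] $K_\tau$ is a Schwartz function, and $\int K_\tau(x)e(-\lab x,w\rab)\,\dd x=(-i)^{d-1}(-i\tau)^{-d/2}K_{-1/\tau}(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\sg(x)=0$ then $x$ is not proportional to any $c\in\Delta$. So $|x^\perp|$ is bounded away from zero on $\Delta$, and the limit is $0$ by (\ref{eqn:polar}). Otherwise, by scaling and parity, we may assume that $x$ is an interior point of $\Delta$. Write $c=(1+|v|^2)^{1/2}x+v$, where $v$ runs over a bounded neighborhood of $0$ in the orthogonal complement of $x$. Then
\begin{gather*}
E_\lambda(ux)=\int P_{d-1}\big(u\sqrt{1+|v|^2}\big)\,e^{-\pi u^2|v|^2}\frac{\dd v}{\sqrt{1+|v|^2}}.
\end{gather*}
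After replacing $v$ with $v/u$, dominated convergence gives the limit $\int_{\RR^{d-1}}e^{-\pi|v|^2}\dd v=1$.

(b) On the exponential in (\ref{eqn:E}) the operator $\partial/\partial x_j$ acts as $-i\,\partial/\partial\xi_j$. The jump of $\sg$ across $\xi_j=0$ is the function $\sg$ for $\lambda^j$. So integration in $\xi_j$ leaves
\begin{gather*}
\frac{\partial E_\lambda}{\partial x_j}=i^{2-d}\sqrt{\kappa_j}\int_{\xi_j=0}\sg(\xi)\,e^{-\pi\lab\xi-ix,\xi-ix\rab}\,\dd\xi,
\end{gather*}
where $\sg$ and $\dd\xi$ are now those of $\lambda^j$, and $\sqrt{\kappa_j}$ is the ratio of the normalizations of the two measures. On the wall we have $\lab\xi-ix,\xi-ix\rab=\lab\xi-ix',\xi-ix'\rab+\kappa_jx_j^2$ by (\ref{eqn:proj}), and (b) follows.

(c) By (\ref{eqn:polar}), $K_\tau$ is the integral over $\Delta$ of the Schwartz functions
\begin{gather*}
P_{d-1}(\sqrt{2y}\,s)\,e^{\pi i\tau s^2}\cdot e^{-\pi i\bar\tau|x^\perp|^2}.
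\end{gather*}
We transform the two factors separately. The second becomes $(i\bar\tau)^{-(d-1)/2}$ times its counterpart at $-1/\tau$. For the first we use $\sum_kP_k(s)z^k/k!=\exp(sz-z^2/4\pi)$. Completing the square shows that the Fourier transform in $s$ of $\exp(\pi i\tau s^2+\sqrt{2y}\,sz-z^2/4\pi)$ is $(-i\tau)^{-1/2}$ times the same expression, with $(\tau,y,z)$ replaced by $(-1/\tau,\,y/|\tau|^2,\,z|\tau|/\tau)$. So the first factor becomes $(-i\tau)^{-1/2}(|\tau|/\tau)^{d-1}$ times its counterpart at $-1/\tau$. The product of the two constants is $(-i)^{d-1}(-i\tau)^{-d/2}$, since $|\tau|=(-i\tau)^{1/2}(i\bar\tau)^{1/2}$.
\end{proof}

For $t\geq y$ let $\Theta_{\lambda,a}(\tau,t)$ be the series (\ref{eqn:Theta}) with $\sg(x)$ replaced by $E_\lambda(\sqrt{2t}\,x)$. It converges absolutely by (\ref{eqn:bound}), and is again an odd function of $a\in\ZZ/M\ZZ$. Set
\begin{gather}\label{eqn:f}
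f_{\lambda,a}(\tau):=\frac{\Theta_{\lambda,a}(\tau,y)}{\eta_\lambda(\tau)},\qquad
\tilde f_{\lambda,\ell}(\tau):=\sum_{a\bmod M}e\Big(-\frac{a\ell}M\Big)f_{\lambda,a}\Big(-\frac1\tau\Big).
\end{gather}
Let $W$ be the set of $w\in\RR^d$ such that $m_j:=\lab w,\varepsilon_j\rab$ lies in $\ZZ+\frac12$ for each standard basis vector $\varepsilon_j$. For $w\in W$ put $b:=2\sum_jm_j$, so that $b\equiv d\pmod 2$.

\begin{lem}\label{lem:poisson}
For $\ell\in\ZZ$ we have
\begin{gather}\label{eqn:poisson}
\tilde f_{\lambda,\ell}(\tau)=\frac{(-i)^{d-1}\sqrt M}{\prod_j\eta(\tau/n_j)}\sum_{\substack{w\in W\\ b\equiv4\ell\bmod M}}e\Big(\frac{b-4\ell}{4M}\Big)K_\tau(w).
\end{gather}
If $n$ is the least common multiple of the $n_j$ then
\begin{gather}\label{eqn:nu}
\tilde f_{\lambda,\ell}(\tau+n)=e(n\nu)\tilde f_{\lambda,\ell}(\tau),\qquad
\nu:=\frac{4\ell^2}M+\frac{Md^2}4-\sum_j\frac1{6n_j}.
\end{gather}
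\end{lem}

\begin{proof}
Represent the classes modulo $M$ by $a=1,5,\dots,4M-3$, so that $\psi(a)=1$. Poisson summation, Lemma \ref{lem:kernel}(c) and $\eta(-n_j/\tau)=(-i\tau/n_j)^{1/2}\eta(\tau/n_j)$ give
\begin{gather*}
f_{\lambda,a}\Big(-\frac1\tau\Big)=\frac{(-i)^{d-1}}{\sqrt M\prod_j\eta(\tau/n_j)}\sum_{w\in W}e\Big(\frac{ab}{4M}\Big)K_\tau(w).
\end{gather*}
Summing against $e(-a\ell/M)$ we get (\ref{eqn:poisson}).

Solving for $w$ gives $w_j=b/M-m_j/n_j$, so $\lab w,w\rab/2=b^2/4M-\sum_jm_j^2/2n_j$. In (\ref{eqn:poisson}) we have $b\equiv4\ell+Md\pmod{2M}$ and $m_j^2/2\in\ZZ+\frac18$. Thus
\begin{gather*}
\frac{\lab w,w\rab}2\in\frac{4\ell^2}M+\frac{Md^2}4-\sum_j\frac1{8n_j}+\frac1n\ZZ .
\end{gather*}
Under $\tau\mapsto\tau+n$ the term $K_\tau(w)$ is multiplied by $e(n\lab w,w\rab/2)$, and $\eta(\tau/n_j)$ by $e(n/24n_j)$. This proves (\ref{eqn:nu}).
\end{proof}

We can now compare the smoothed series with the original ones, for $N=1,2,3$ in turn.

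\begin{prop}\label{prop:shadow}
If $g\in G^X$ has cycle shape $\lambda$ then
\begin{gather}\label{eqn:completion}
\Theta_{\lambda,a}(\tau,y)=\Theta_{\lambda,a}(\tau)-\frac{\bar\chi_g}2\,\frac{\eta_\lambda(\tau)}{\eta(\tau)}\,U_a^*(\tau).
\end{gather}
\end{prop}

\begin{proof}
First let $\lambda$ be any of our partitions, and let $a$ be odd. If $d=1$ then $\Theta_{\lambda,a}(\tau,t)=\Theta_{\lambda,a}(\tau)$, which settles the case $\lambda=(3)$. If $d\geq2$ then Lemma \ref{lem:kernel}(a,b) gives
\begin{gather*}
\sg(x)-E_\lambda(\sqrt{2t}\,x)=\sum_j\int_t^\infty\sqrt{\kappa_j}\,x_j\,e^{-2\pi u\kappa_jx_j^2}\,E_{\lambda^j}(\sqrt{2u}\,x')\frac{\dd u}{\sqrt{2u}}.
\end{gather*}
Insert this in (\ref{eqn:Theta}), and in the $j$-th term group the $x$ according to the value of $r=2Mx_j$. The points with a given $r$ are $x=\frac r{2M}\one+k$, where $k\in\ZZ^d$ and $k_j=0$. They carry the sign $\psi(r)^d(-1)^{k_1+\dots+k_d}$, and project to $x'=\frac r{2M_j}\one+k$ by (\ref{eqn:proj}). With $\omega:=r\sqrt{\kappa_j}/2M$ we obtain
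\begin{gather}\label{eqn:walls}
\Theta_{\lambda,a}(\tau)-\Theta_{\lambda,a}(\tau,t)=\sum_j\int_t^\infty\sum_{r\equiv a\bmod 2M}\psi(r)\,\omega\,e\Big(\frac{\omega^2}2(2iu-\tau)\Big)\,\Theta_{\lambda^j,r}(\tau,u)\frac{\dd u}{\sqrt{2u}}.
\end{gather}
The rearrangement is justified by absolute convergence. Indeed, $r$ is never zero, the exponential has modulus at most $e^{-\pi\omega^2u}$, and by (\ref{eqn:bound}) the absolute values of the terms of $\Theta_{\lambda^j,r}(\tau,u)$ sum to $O(1+\sqrt u)$, uniformly in $r$.

Let $N=1$. An odd function on $\ZZ/1\ZZ$ is zero, so $\Theta_{(1),a}(\tau,t)=0$.

Let $N=2$. By (\ref{eqn:walls}) and the previous case, $\Theta_{\lambda,a}(\tau,t)=\Theta_{\lambda,a}(\tau)$. We claim that
\begin{gather}\label{eqn:N2}
\Theta_{\lambda,a}(\tau,t)=\left(\tfrac a3\right)\eta_\lambda(\tau),
\end{gather}
where $\left(\frac a3\right)$ is the Legendre symbol. Both sides are odd functions on $\ZZ/3\ZZ$, so we may take $a=1$. For $\lambda=(2)$ the claim is Euler's identity $\sum_k(-1)^kq^{3(k+1/6)^2}=\eta(2\tau)$. For $\lambda=(1,1)$ it is a classical identity of Hecke type (cf. \cite{KP}), which we recover as follows. The function $f=f_{\lambda,1}$ is holomorphic, and lies in $1+q\CC[[q]]$ by (\ref{eqn:leading}). Also, $\tilde f_{\lambda,1}(\tau)=-i\sqrt3f(-1/\tau)$ has period $1$, since $\nu=4$ in (\ref{eqn:nu}). So $f$ is invariant under $\mT$ and $\gamma_1$, hence under $\SL_2(\ZZ)$, and therefore $f=1$.

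Finally let $N=3$ and $d\geq2$. In (\ref{eqn:walls}) a part $n_j=2$ contributes nothing, as $\lambda^j=(1)$. For each of the $\bar\chi_g$ parts $n_j=1$ we have $\omega=r/\sqrt{60}$, and $\psi(r)\Theta_{\lambda^j,r}(\tau,u)=\kr{r}\eta_\lambda(\tau)/\eta(\tau)$ by (\ref{eqn:N2}). So at $t=y$ the right hand side of (\ref{eqn:walls}) is
\begin{gather*}
\bar\chi_g\,\frac{\eta_\lambda(\tau)}{\eta(\tau)}\int_y^\infty U_a(2iu-\tau)\frac{\dd u}{\sqrt{120u}}.
\end{gather*}
Comparison with (\ref{eqn:eichler}) gives (\ref{eqn:completion}).
\end{proof}

\subsection{McKay--Thompson Series}\label{sec:mt}

Let $g\in G^X$ have order $n$ and cycle shape $\lambda$. We first prove the existence half of the theorem.

\begin{prop}\label{prop:exist}
The series $2T^X_g$ defines a mock modular form of weight $1/2$ for $\Gamma_0(n)$ with the three properties listed in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
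By (\ref{eqn:leading}) and (\ref{eqn:trace}) we have $T^X_{g,1}=-q^{-1/120}(1+O(q))$ and $T^X_{g,13}=O(q^{71/120})$, so the polar part at $\infty$ is as stated. By Lemma \ref{lem:trace} and Proposition \ref{prop:shadow}, the function $F:=2T^X_g+(S^X_g)^*$ has components
\begin{gather*}
F_r=-2\kr{r}\,\eta\,f_{\lambda,r}.
\end{gather*}
We check (\ref{eqn:modular}) on the generators (\ref{eqn:gens}), using that $r^2\equiv1\pmod{24}$ whenever $\kr{r}\neq0$.

Since $F_r$ is odd in $r$, it is fixed by $-I$. By (\ref{eqn:exponent}) and (\ref{eqn:slash}), $\mT$ multiplies $F_r$ by $e(\frac{r^2}{120}+\frac{3r^2}{40}-\frac1{12})=e(\frac{r^2-1}{12})=1$. To apply $\mS$, write $e(-rs/60)=e(7rs/12)\,e(2rs/5)$, and sum over $s$ modulo $12$ and modulo $5$ separately. The first sum is the Gauss sum $\sum_s\kr{s}e(7rs/12)=-\sqrt{12}\kr{r}$, and the second is the one in (\ref{eqn:f}). We find that
\begin{gather}\label{eqn:FS}
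(F|\mS)_r=-\frac{2i}{\sqrt5}\kr{r}\,\eta\,\tilde f_{\lambda,-2r}.
\end{gather}
By (\ref{eqn:nu}), $\mT^n$ multiplies this component by $e(n\epsilon)$, where
\begin{gather*}
\epsilon=\frac{r^2}{120}+\frac1{24}+\frac{16r^2}5+\frac{5d^2}4-\sum_j\frac1{6n_j}\equiv\frac{1+d^2}4-\sum_j\frac1{6n_j}\pmod1 .
\end{gather*}
The last expression is $2$, $1$ or $4/9$ according as $\lambda$ is $(1,1,1)$, $(2,1)$ or $(3)$. Hence $F|\gamma_n=F$ for $n=1,2$, and $F|\gamma_3=e(1/3)F$ for $n=3$. Since $\rho_{3|3}(\gamma_3)=e(-1/3)$, this proves (\ref{eqn:modular}).

It remains to show that $F|\mS$ is bounded as $y\to\infty$ when $n>1$. By (\ref{eqn:poisson}) and (\ref{eqn:FS}) it suffices to bound
\begin{gather*}
\bigg|\frac{\eta(\tau)}{\prod_j\eta(\tau/n_j)}\bigg|\sum_{w\in W}|K_\tau(w)|.
\end{gather*}
For $\lambda=(3)$ both factors tend to $0$. For $\lambda=(2,1)$ the first factor is $O(e^{\pi y/24})$. In this case every $c\in\Delta$ satisfies
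\begin{gather*}
\lab c,\varepsilon_2\rab^2=(4c_1+c_2)^2\leq\tfrac83(6c_1^2+8c_1c_2+c_2^2)=\tfrac83,
\end{gather*}
so $\|\varepsilon_2\|_c^2=2\lab c,\varepsilon_2\rab^2-1\leq13/3$. For $w\in W$ the Cauchy--Schwarz inequality gives $1/4\leq\lab w,\varepsilon_2\rab^2\leq\|w\|_c^2\|\varepsilon_2\|_c^2$, whence $\|w\|_c^2\geq3/52>1/20$. So the second factor is $O(e^{-\pi y/20})$ by (\ref{eqn:bound}), and the product tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only uniqueness remains. Let $h$ be the difference of two forms with the stated properties. Then $h$ is holomorphic and satisfies (\ref{eqn:modular}), and neither $h$ nor $h|\mS$ involves negative powers of $q$. Both are odd in $r$, so their components vanish when $30$ divides $r$. For the other $r$ we bound the exponents of $q$ from below.

Since $h|\mT=h$, the exponents in $h_r$ are $j/120$ with $j\equiv-r^2\pmod{120}$. Here $j\neq0$, and $j\equiv0,4,7\pmod 8$, $j\equiv0,2\pmod3$ and $j\equiv0,\pm1\pmod 5$. These conditions force $j\geq15$.

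For $h|\mS$ we use (\ref{eqn:modular}) with $\gamma=\gamma_n$. If $n=2$ then the exponents in $(h|\mS)_r$ are $j/120$ with $j\equiv-r^2\pmod{60}$, so $j\geq1$. If $n=3$ then they are $j/360$ with $j\equiv40-3r^2\pmod{120}$. In this case $j\equiv1\pmod3$ and $j\equiv0,\pm2\pmod5$, so $j\geq7$.

Now let $R$ be $\{I\}$ if $n=1$, and $\{I,\mS,\mS\mT,\dots,\mS\mT^{n-1}\}$ if $n=2,3$. This is a set of representatives for $\Gamma_0(n)\backslash\SL_2(\ZZ)$. Consider the holomorphic function
\begin{gather*}
\Phi:=\bigotimes_{\gamma\in R}\frac{h|\gamma}{\eta}.
\end{gather*}
All the multipliers are unitary, so the Hermitian norm of $\Phi$ is invariant under $\SL_2(\ZZ)$. For $n=1,2,3$, the order of $\Phi$ at $\infty$ is at least
\begin{gather*}
\frac18-\frac1{24},\qquad\frac18+\frac2{120}-\frac3{24},\qquad\frac18+\frac{21}{360}-\frac4{24},
\end{gather*}
respectively, and these numbers are positive. So the norm of $\Phi$ tends to $0$ at the cusp, and attains its maximum in $\HH$. By the maximum principle it is constant, and hence zero. Therefore some $h|\gamma$ vanishes identically, and $h=0$.
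\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMP} S.~Alexandrov, S.~Banerjee, J.~Manschot and B.~Pioline, \emph{Indefinite theta series and generalized error functions}, arXiv:1606.05495.

\bibitem{A} G.~E.~Andrews, \emph{The fifth and seventh order mock theta functions}, Trans. Amer. Math. Soc. \textbf{293} (1986), 113--134.

\bibitem{BKZ} K.~Bringmann, J.~Kaszian and J.~Zhou, \emph{Modularity of counting functions of convex planar polygons with rationality conditions}, arXiv:2301.00902.

\bibitem{MUM} M.~C.~N.~Cheng, J.~F.~R.~Duncan and J.~A.~Harvey, \emph{Umbral moonshine and the Niemeier lattices}, Res. Math. Sci. \textbf{1} (2014), arXiv:1307.5793.

\bibitem{CDH} M.~C.~N.~Cheng, J.~F.~R.~Duncan and J.~A.~Harvey, \emph{Weight one Jacobi forms and umbral moonshine}, arXiv:1703.03968.

\bibitem{CS} M.~C.~N.~Cheng and G.~Sgroi, \emph{Cone vertex algebras, mock theta functions, and umbral moonshine modules}, arXiv:2203.03052.

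\bibitem{CDS} O.~Costin, G.~V.~Dunne and A.~Saraeb, \emph{On uniqueness of mock theta functions}, arXiv:2604.20034.

\bibitem{DH} J.~F.~R.~Duncan and J.~A.~Harvey, \emph{The umbral moonshine module for the unique unimodular Niemeier root system}, Algebra Number Theory \textbf{11} (2017), 505--535. Our references are to the version of December 2014, arXiv:1412.8191.

\bibitem{EZ} M.~Eichler and D.~Zagier, \emph{The theory of Jacobi forms}, Progress in Mathematics \textbf{55}, Birkh\"auser, 1985.

\bibitem{FK} J.~Funke and S.~Kudla, \emph{Theta integrals and generalized error functions, II}, arXiv:1708.02969.

\bibitem{KP} V.~G.~Kac and D.~H.~Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984), 125--264.

\bibitem{K} S.~Kudla, \emph{Theta integrals and generalized error functions}, arXiv:1608.03534.

\bibitem{KM} S.~Kudla and J.~Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

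\bibitem{Mor} E.~T.~Mortenson, \emph{A heuristic guide to evaluating triple-sums}, arXiv:2012.05102.

\bibitem{N} C.~Nazaroglu, \emph{$r$-tuple error functions and indefinite theta series of higher-depth}, arXiv:1609.01224.

\bibitem{SS} J.-P.~Serre and H.~M.~Stark, \emph{Modular forms of weight $1/2$}, in Modular functions of one variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 27--67.

\bibitem{Sk} N.-P.~Skoruppa, \emph{\"Uber den Zusammenhang zwischen Jacobiformen und Modulformen halbganzen Gewichts}, Bonner Math. Schriften \textbf{159}, 1985.

\bibitem{W} G.~N.~Watson, \emph{The mock theta functions (2)}, Proc. London Math. Soc. (2) \textbf{42} (1937), 274--304.

\bibitem{WR} M.~Westerholt-Raum, \emph{Indefinite theta series on cones}, arXiv:1608.08874.

\bibitem{Z1} S.~Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Utrecht University, 2002, arXiv:0807.4834.

\bibitem{Z2} S.~Zwegers, \emph{On two fifth order mock theta functions}, Ramanujan J. \textbf{20} (2009), 207--214.

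\end{thebibliography}

\end{document}
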